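\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}
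\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sign-changing Maxwell equations beyond the complementing conditions]{Limiting absorption principle and well-posedness for the Maxwell equations with anisotropic sign-changing coefficients beyond the complementing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the time-harmonic Maxwell equations for a smooth body of anisotropic negative-index material in a positive medium. The criteria of Nguyen and Sil for the limiting absorption principle, among them the complementing conditions, fail on an open set of media. We prove the principle under a nontrapping condition and a finite contact condition for two Hamiltonian flows attached to the interface. On every smooth body, these conditions hold for an open and dense set of smooth coefficients. The limit is the unique solution satisfying a radiation condition at infinity and a second one on the interface. If such a medium violates a complementing condition at even one point, then for generic sources the energy blows up exactly like the inverse of the loss, and the lossless body absorbs a positive power. Nontrapping is also shown to be necessary for a stability estimate to hold uniformly under perturbations of the medium.
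\end{abstract}

\maketitle

\noindent{\bf Key words}: Maxwell equations, sign-changing coefficients, limiting absorption principle, radiation condition, surface plasmons, nontrapping, localized resonance.

\medskip
\noindent{\bf AMS subject classifications}: 35B34, 35Q61, 35S05, 37C20, 78A25.

\tableofcontents

\section{Introduction}

Materials in which the permittivity and the permeability are both negative were conceived by Veselago \cite{Ve}, and they underlie several schemes for superlensing and cloaking. When such a material meets an ordinary one, the coefficients of the Maxwell equations change sign and the usual energy estimates are lost. Real materials are slightly lossy. The first question about the lossless model is therefore whether the fields have a limit as the loss tends to zero, and what this limit is.

Let $D\Subset B_{R_0}\subset\R^3$ be an open set with $C^\infty$ boundary $\Gamma$ and exterior unit normal $\nu$, where $B_R=\{|x|<R\}$. By a \emph{medium} we mean four real symmetric matrix-valued functions
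\[
\eps^+,\mu^+\in C^\infty(\R^3\setminus D),\qquad \eps^-,\mu^-\in C^\infty(\bar D),
\]
such that $\eps^+,\mu^+,-\eps^-,-\mu^-$ are positive definite and $\eps^+=\mu^+=I$ outside $B_{R_0}$. The set of media carries the $C^\infty$ topology. Put
\[
(\eps_\delta,\mu_\delta)=(\eps^+,\mu^+)\ \text{ in }\R^3\setminus\bar D,\qquad
(\eps_\delta,\mu_\delta)=(\eps^-+i\delta I,\mu^-+i\delta I)\ \text{ in }D .
\]
For a frequency $\omega>0$, a loss $\delta>0$, and a current $J$ supported in $B_{R_0}$, let $(E_\delta,H_\delta)$ be the radiating solution of
\begin{equation}\label{Maxwell}
\nabla\times E_\delta=i\omega\mu_\delta H_\delta,\qquad \nabla\times H_\delta=-i\omega\eps_\delta E_\delta+J\qquad\text{in }\R^3 .
\end{equation}
Our aim is to determine the behavior of $(E_\delta,H_\delta)$ as $\delta\to0$ for all media outside a closed nowhere dense set.

Scalar problems with sign-changing coefficients go back to Costabel and Stephan \cite{CoS}, and general limiting absorption principles for them are due to Nguyen \cite{Ng}. Isotropic Maxwell systems were treated by $T$-coercivity in \cite{BCC}. For anisotropic media the general results are those of Nguyen and Sil \cite{NS}, which are our starting point. They prove that $(E_\delta,H_\delta)$ converges in $L^2_\loc$ if the pairs $(\eps^+,-\eps^-)$ and $(\mu^+,-\mu^-)$ satisfy the complementing condition of Agmon, Douglis, and Nirenberg \cite{ADN} on $\Gamma$. They also obtain bounds when the coefficients on the two sides are suitably ordered after a reflection. Beyond such conditions, the principle has been studied for a flat interface \cite{CHJ}, and for corners and conical tips \cite{BCCl,BCR}, where energy can disappear into the singular point.

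The complementing conditions say that two quadratic forms $q_1,q_2$ on $T^*\Gamma$, defined in \eqref{def-q} below, are definite. The ordering conditions imply that each form keeps one sign on each component of $\Gamma$. A change of sign, however, is stable under perturbations and occurs for the simplest anisotropic materials. If $\eps^+=I$ and $\eps^-=-\operatorname{diag}(a_1,a_2,a_3)$ with $a_1a_2<1<a_2a_3$, then $q_1$ changes sign whatever the shape of the body. In this regime the interface carries surface waves of arbitrarily short wavelength, which travel along the null bicharacteristics of $q_1$ and $q_2$. We call these curves rays.

We show that the absence of rays can be replaced by the absence of \emph{trapped} rays. If no ray is trapped and the two families of rays have finite contact, then $(E_\delta,H_\delta)$ converges, and the limit is characterized by a radiation condition on $\Gamma$ (Theorem~\ref{thm1}). These hypotheses hold for an open and dense set of media, on every smooth body (Theorem~\ref{thm2}). Under these hypotheses the complementing conditions mark the exact onset of localized resonance: when one of them fails, the energy is in general of size $1/\delta$, and the limit absorbs power although the body is smooth and lossless (Theorem~\ref{thm3}).

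We reduce \eqref{Maxwell} to two coupled pseudodifferential equations of order zero on $\Gamma$. For a single self-adjoint operator of order zero, limiting absorption was established in the theory of internal waves by Colin de Verdi\`ere and Saint-Raymond \cite{CS}, Dyatlov and Zworski \cite{DZ}, and Colin de Verdi\`ere \cite{CdV}. We take the use of escape functions from \cite{CS,CdV}, and the function spaces and the form of the radiation condition from Agmon and H\"ormander \cite{AH}. The scalar theory does not apply directly, because the coupling between electric and magnetic surface waves has the same order as the commutator which provides positivity. We control it by a bilinear estimate with a gain of regularity (Lemma~\ref{lem-pair}). That Morse--Smale dynamics yields an escape function, and is generic among all symbols on a surface, is known from Giroux \cite{Gi} and \cite{CdV}. Here only quadratic symbols are available, so each perturbation acts at $(x,\xi)$ and at $(x,-\xi)$ at once. We adapt the argument of Peixoto \cite{Pe,PM} to this constraint. A related structural stability theorem for control systems is due to Davydov \cite{Da}.

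\section{Statement of the main results}

We identify $T^*\Gamma$ with $T\Gamma$. For a symmetric matrix field $A$ on $\Gamma$ set $Q(A)(x,\xi)=\la A\nu,\nu\ra\la A\xi,\xi\ra-\la A\nu,\xi\ra^2$, and define
\begin{equation}\label{def-q}
q_1=Q(\eps^-)-Q(\eps^+),\qquad q_2=Q(\mu^-)-Q(\mu^+),\qquad \Sigma_j=\{q_j=0\}\subset T^*\Gamma\setminus0 .
\end{equation}
By \cite[Proposition 2.1]{NS}, the complementing conditions hold on $\Gamma$ exactly when $\Sigma_1=\Sigma_2=\emptyset$. Let $\sH_q=\partial_\xi q\cdot\partial_x-\partial_xq\cdot\partial_\xi$. The vector field $|\xi|^{-1}\sH_{q_j}$ commutes with dilations in $\xi$, so it is complete. Its orbits $s\mapsto(x(s),\xi(s))$ in $\Sigma_j$ are the \emph{rays}. Throughout, $j\in\{1,2\}$ and $j'=3-j$.

\begin{definition}
A ray is \emph{trapped} if $\sup_{s\in\R}|\xi(s)|<\infty$. A medium is \emph{nontrapping} if it has no trapped ray. It has \emph{finite contact} if for $j=1,2$ and every $\rho\in\Sigma_1\cap\Sigma_2$ there is $n\ge1$ with $\sH_{q_j}^nq_{j'}(\rho)\ne0$. It is \emph{admissible} if it has both properties. We denote by $\Sigma_j^+$ the union of the rays in $\Sigma_j$ with $\sup_{s\le0}|\xi(s)|<\infty$.
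\end{definition}

Admissibility involves only the values of the coefficients on $\Gamma$, and not $\omega$. A medium satisfying the complementing conditions is admissible, since it has no rays.

It is convenient to allow magnetic currents too. Write $U=(U^1,U^2)=(E,H)$, $(m^1_\delta,m^2_\delta)=(\eps_\delta,\mu_\delta)$, and
\[
L_\delta U=m_\delta U+\cM U,\qquad m_\delta U=(\eps_\delta E,\mu_\delta H),\qquad \cM U=\frac i\omega(-\nabla\times H,\nabla\times E).
\]
Then \eqref{Maxwell} reads $L_\delta U_\delta=F$ with $F=(-iJ/\omega,0)$. For $0<\delta<1$ and any $F\in L^2$ vanishing outside $B_{R_0}$, this equation has a unique solution $U_\delta\in[H_\loc(\curl,\R^3)]^2$ satisfying the Silver--M\"uller condition $H\times x-|x|E=O(1/|x|)$; see \cite[Lemma 3.6]{NS}.

Fix a thin collar $\Omega=\{x+t\nu(x):x\in\Gamma,\ |t|<\tau\}\Subset B_{R_0}$. Scalar operators on $\Gamma$ act on fields in $\Omega$ for each $t$ and on each Cartesian component. Let $\Lambda=(1-\Delta_\Gamma)^{1/2}$ and $\pi_l=1_{[2^l,2^{l+1})}(\Lambda)$. Both on $\Gamma$ and on $\Omega$, we define spaces $\cH^\sigma$, $\cB$, $\cB^*$ by the norms
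\[
\|u\|_\sigma=\|\Lambda^\sigma u\|_{L^2},\qquad
\|u\|_\cB=\sum_{l\ge0}2^{l/2}\|\pi_lu\|_0,\qquad
\|u\|_{\cB^*}=\sup_{l\ge0}2^{-l/2}\|\pi_lu\|_0 .
\]
They measure only tangential regularity, so multiplication by $m_\delta$ is bounded on each of them. Let $\cB^*_0$ be the closure of $\cH^\infty=\bigcap_\sigma\cH^\sigma$ in $\cB^*$; it is described by $2^{-l/2}\|\pi_lu\|_0\to0$. Thus $\cH^{-1/2}\subset\cB_0^*\subset\cB^*\subset\cH^\sigma$ for $\sigma<-1/2$. For sources $F$ vanishing outside $B_{R_0}$ we use the spaces $\cY\supset\cY^1$ with norms
\[
\|F\|_\cY=\|F\|_{L^2(\R^3)}+\|F|_\Omega\|_\cB,\qquad \|F\|_{\cY^1}=\|F\|_{L^2(\R^3)}+\|F|_\Omega\|_1 .
\]
The space $\cY$ contains the $L^2$ sources supported outside $\Omega$, and those of class $H^s$, $s>1/2$, on each side of $\Gamma$.

\begin{definition}
A \emph{radiating solution} of $L_\delta U=F$ is a distributional solution in $\R^3$ which belongs to $L^2_\loc(\R^3\setminus\Gamma)$, satisfies $U|_\Omega\in\cB^*$, and obeys the Silver--M\"uller condition. It has \emph{finite energy} if $U\in L^2_\loc(\R^3)$. It is \emph{outgoing} if, for $j=1,2$,
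\begin{equation}\label{RC}
AU^j\in\cB_0^*
\end{equation}
for every classical pseudodifferential operator $A$ of order $0$ on $\Gamma$ whose principal symbol vanishes in a conic neighborhood of $\Sigma_j^+$.
\end{definition}

Condition \eqref{RC} says that no surface wave comes in from infinitely short wavelengths. The first main result is

\begin{theorem}\label{thm1}
Let the medium be admissible and let $F\in\cY$. For every compact $K\subset\R^3\setminus\Gamma$ and $0<\delta<1$,
\begin{equation}\label{main}
\|U_\delta\|_{\cB^*}+\|U_\delta\|_{L^2(K)}+\delta^{1/2}\|U_\delta\|_{L^2(D)}\le C_K\|F\|_\cY ,
\end{equation}
where $C_K$ is independent of $\delta$ and $F$, and can be taken the same for all nearby media. The equation $L_0U=F$ has exactly one outgoing solution $U_0$. As $\delta\to0$, $U_\delta$ converges to $U_0$ strongly in $L^2_\loc(\R^3\setminus\Gamma)$ and in $\cH^\sigma$ for every $\sigma<-1/2$. Moreover, the limit
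\[
\cP(F)=\lim_{\delta\to0}\ \delta\int_D|U_\delta|^2
\]
exists.
\end{theorem}

Up to a constant factor, $\cP(F)$ is the power dissipated in the limit. The second main result shows that Theorem~\ref{thm1} describes the typical medium.

\begin{theorem}\label{thm2}
For every bounded open set $D$ with smooth boundary, the admissible media form an open and dense set in the $C^\infty$ topology.
\end{theorem}

For homogeneous materials one can perturb the shape instead: Theorem~\ref{thm1} applies to an open and dense set of strictly convex bodies (Corollary~\ref{cor-convex}). We next describe what happens when rays are present.

\begin{theorem}\label{thm3}
Let the medium be admissible.
\begin{enumerate}
\item[1)] Let $F\in\cY^1$. The equation $L_0U=F$ has a radiating solution of finite energy if and only if $\cP(F)=0$. This solution is then $U_0$, and
\begin{equation}\label{stab}
\|U\|_{L^2(B_{R_0})}\le C\|F\|_{\cY^1}.
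\end{equation}
If $\cP(F)>0$, then $U_0\notin\cB_0^*$.
\item[2)] Assume that a complementing condition fails at some point of $\Gamma$. Let $O\Subset B_{R_0}\setminus\Gamma$ be a ball. For every $J\in[C_c^\infty(O)]^3$ outside a closed hyperplane, the solution of \eqref{Maxwell} satisfies
\[
0<\lim_{\delta\to0}\ \delta\int_D\big(|E_\delta|^2+|H_\delta|^2\big)<\infty .
\]
\end{enumerate}
\end{theorem}

In particular, the exponents $\frac12$ in the first and third terms of \eqref{main} are optimal as soon as there is a ray. Finally, nontrapping is the sharp condition for a robust form of \eqref{stab}.

\begin{proposition}\label{pro-opt}
Call a medium \emph{stable} if there is a constant $C$ such that \eqref{stab} holds for all media in a neighborhood of it and all finite-energy radiating solutions of $L_0U=F$ with $F\in\cY^1$. Every stable medium is nontrapping. A medium with finite contact is stable if and only if it is nontrapping.
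\end{proposition}

\begin{remark}
We do not claim that the fields are unbounded for every medium which is not admissible. In \cite[Corollary 4.2]{NS}, for instance, $q_1=q_2=0$ and all rays are trapped, while the fields stay bounded away from $\Gamma$. Finite contact also excludes media with $\eps_0=\mu_0$ that have rays. By Theorem~\ref{thm2}, all these cases lie in a closed nowhere dense set.
\end{remark}

Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections~\ref{sec1}, \ref{sec2}, and \ref{sec3}. The appendix contains the proof of Proposition~\ref{pro-opt}.

\section{Commutator approach for the interface problem}\label{sec1}

Section~\ref{sec-prelim} contains the reduction to $\Gamma$ and the a priori estimates. Theorem~\ref{thm1} is deduced from them in Section~\ref{sec-proof1}.

We write $\Psi^r$ for the scalar pseudodifferential operators on $\Gamma$ with symbols in $S^r=S^r_{1,0}$, and $\Op$ for a quantization with $\Op(1)=1$ which maps real symbols to symmetric operators. Homogeneous symbols are tacitly cut off near $\xi=0$. For the standard calculus and its semiclassical version $\Op_h$ we refer to \cite{Ta,Zw}. Brackets $\la\cdot,\cdot\ra$ between functions denote the $L^2$ product, linear in the first argument, and its extensions by continuity. The index $j$ is omitted when possible.

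\subsection{Preliminaries}\label{sec-prelim}

Let $q$ be a smooth quadratic form on $T^*\Gamma$, let $\Sigma=\{q=0\}\setminus0$, and let $\Phi_s$ be the flow of $V=|\xi|^{-1}\sH_q$. An \emph{escape function} is a real $k\in C^\infty(T^*\Gamma\setminus0)$, positively homogeneous of degree one, with $Vk>0$ on $\Sigma$. The next lemma is close to \cite[Section 3]{CdV}. The averaging in its proof is familiar from hyperbolic dynamics \cite{Le}.

\begin{lemma}\label{lem-escape}
The form $q$ has no trapped ray if and only if it has an escape function. In particular, this is an open condition on $q$. In this case $\Sigma^+$ is closed, every escape function is positive on $\Sigma^+$, and for each $\rho\in\Sigma\setminus\Sigma^+$ some escape function is negative at $\rho$.
\end{lemma}

\begin{proof}
Write $|\rho|=|\xi|$ for $\rho=(x,\xi)$. The function $s\mapsto\log|\Phi_s\rho|$ is uniformly Lipschitz. Suppose that no ray is trapped. By homogeneity and compactness, there is $T_0$ with $\max_{|s|\le T_0}|\Phi_s\rho|\ge2|\rho|$ for all $\rho\in\Sigma$. Hence $\max_{|s|\le nT_0}|\Phi_s\rho|\ge2^n|\rho|$. This maximum is attained within distance $T_0$ of an endpoint, since otherwise it could be doubled. For $T=nT_0$ with $n$ large, we obtain $|\Phi_T\rho|+|\Phi_{-T}\rho|>2|\rho|$ on $\Sigma$. The function
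\[
k(\rho)=\int_0^T\big(|\Phi_s\rho|-|\Phi_{-s}\rho|\big)\,ds
\]
then satisfies $Vk=|\Phi_T\rho|+|\Phi_{-T}\rho|-2|\rho|>0$ on $\Sigma$.

Conversely, let $k$ be an escape function, so that $Vk\ge c|\xi|$ on $\Sigma$. If $k(\Phi_s\rho)$ is bounded below for $s\le0$, then $\int_{-\infty}^0|\Phi_s\rho|\,ds<\infty$. Hence $|\Phi_s\rho|$ and $k(\Phi_s\rho)$ tend to $0$ as $s\to-\infty$, and $k>0$ on the whole ray. It follows that $k>0$ on $\Sigma^+$ and that
\[
\Sigma^+=\{\rho\in\Sigma:\ k(\Phi_s\rho)\ge0\text{ for all }s\le0\}.
\]
In the same way, $k<0$ on the rays which are bounded for $s\ge0$. So no ray is trapped. The last assertion holds because each $k\circ\Phi_s$ is an escape function.
\end{proof}

We say that an operator, or a family of operators, between distributions on $\Gamma$ or $\Omega$ has \emph{order $r$} if the following holds for all $\sigma$. It is uniformly bounded from $\cH^{\sigma+r}$ to $\cH^\sigma$, and its commutators with the elements of any bounded subset of $\Psi^{r'}$ are uniformly bounded from $\cH^{\sigma+r+r'-1}$ to $\cH^\sigma$. Orders add under composition and are preserved by adjoints. Multiplication by $m_\delta$ has order $0$. By interpolation, operators of order $0$ are bounded on $\cB$, $\cB^*$, and $\cB_0^*$.

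Let $\cV^\sigma$ be the space of functions $\varphi$ on $\Omega$ with $\nabla\varphi\in\cH^\sigma$ and $\varphi=0$ for $|t|=\tau$. The normalized trace $\tr\varphi=\Lambda^{1/2}(\varphi|_\Gamma)$ is bounded from $\cV^\sigma$ to $\cH^\sigma$. For $m_\delta=m^j_\delta$ and $|\delta|\le1$, consider the pair of Dirichlet problems
\begin{equation}\label{Dir}
\dive(m_\delta\nabla\varphi-G)=0\ \text{ in }\Omega\setminus\Gamma,\qquad \tr\varphi=u .
\end{equation}

\begin{lemma}\label{lem-Dir}
For $u,G\in\cH^\sigma$, problem \eqref{Dir} has a unique solution $\varphi\in\cV^\sigma$. One has $\nabla\varphi=\cT_\delta u+\cD_\delta G$, where $\cT_\delta,\cD_\delta$ have order $0$ and $\cD_0$ is symmetric. With $P_\delta=-\cT_{-\delta}^*m_\delta\cT_\delta$,
\begin{equation}\label{jump}
\la m_\delta\nabla\varphi-G,\nabla\psi\ra=-\la P_\delta u+\cT_{-\delta}^*G,\tr\psi\ra\qquad\text{for }\psi\in\cV^{-\sigma}.
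\end{equation}
The operator $P=P_0$ is a classical self-adjoint element of $\Psi^0$, whose principal symbol $p$ is a positive multiple of $q$. For $0<\delta\le1$,
\begin{equation}\label{loss}
P_\delta=P-i\delta M_\delta,\qquad M_\delta\text{ has order }0,\qquad \Re\la M_\delta u,u\ra\ge c\|u\|_0^2 .
\end{equation}
Finally, there is an operator $\cE$ of order $0$ with $\la\cE g,\nabla\psi\ra=\la g,\tr\psi\ra$ for $g\in\cH^\sigma$ and $\psi\in\cV^{-\sigma}$.
\end{lemma}

\begin{proof}
On each side of $\Gamma$, problem \eqref{Dir} is strongly elliptic up to a sign. The first assertions are thus the usual tangential regularity estimates. The case $\sigma=0$ is the Lax--Milgram lemma. For $A\in\Psi^{r'}$ one has $\|[\nabla,A]\psi\|_\sigma\le C\|\nabla\psi\|_{\sigma+r'-1}$, so $A\varphi$ solves \eqref{Dir} with data $Au,AG$ up to terms which are one order lower. This gives positive integers $\sigma$ by induction, the other $\sigma$ by duality and interpolation, and then the commutator bounds.

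The left side of \eqref{jump} depends on $\psi$ only through $v=\tr\psi$. Taking $\nabla\psi=\cT_{-\delta}v$ and using $\la\cD_\delta G,m_{-\delta}\cT_{-\delta}v\ra=0$ gives \eqref{jump}. We have $P=P^--P^+$, where $\Lambda^{1/2}P^\pm\Lambda^{1/2}$ are the Dirichlet-to-Neumann maps of the positive matrices $\pm m^\pm$ in the two halves of $\Omega$. These maps are positive, invertible, classical pseudodifferential operators \cite[Chapter 7]{Ta}. Solving the frozen problem in a half-space gives their principal symbols $Q(m^\pm)^{1/2}$. Therefore
\[
p=\big(Q(m^-)^{1/2}-Q(m^+)^{1/2}\big)/|\xi| .
\]
By \eqref{jump}, $\la P_\delta u,v\ra=-\la m_\delta\cT_\delta u,\cT_0v\ra$ and $\la Pu,v\ra=-\la m_0\cT_\delta u,\cT_0v\ra$. Hence $M_\delta=\cT_0^*1_D\cT_\delta$. Also $\la P_\delta u,u\ra=-\la m_\delta\cT_\delta u,\cT_\delta u\ra$. Its imaginary part gives $\Re\la M_\delta u,u\ra=\|\cT_\delta u\|^2_{L^2(\Omega\cap D)}$, and \eqref{loss} follows from the trace inequality. For the last assertion take $\cE=1_{\Omega\setminus D}\,m_0\cT_0(P^+)^{-1}$.
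\end{proof}

We next need a Poincar\'e lemma which acts only in the tangential variables. Hodge theory gives a pseudodifferential operator $S$ of order $-1$ on forms on $\Gamma$ with $d_\Gamma S+Sd_\Gamma=1-\Pi$, where $\Pi$ projects onto harmonic forms. For a form $\beta=\beta'+dt\wedge\beta''$ on $\Omega$, set $S\beta=S\beta'-dt\wedge S\beta''$ and $\Pi\beta=\Pi\beta'+dt\wedge\Pi\beta''$. The terms with $\partial_t$ cancel, and $dS+Sd=1-\Pi$ on $\Omega$. In vector notation, every field $Z$ on $\Omega$ satisfies
\begin{equation}\label{homotopy}
Z=\nabla S_0Z+S_1\nabla\times Z+\Pi_1Z,\qquad Z=\nabla\times S_1Z+S_2\dive Z+\Pi_2Z .
\end{equation}
Here the $S_i$ have order $-1$, the $\Pi_i$ have order $-\infty$, and all act for each $t$ separately.

On $\Gamma$ and on $\Omega$, let $X_j^\sigma$ be the space with norm $\|u\|_\sigma+\|P^ju\|_{\sigma+1}$, where $P^j$ is the operator $P$ associated with $m^j$. An operator of order $r$ maps $X_j^{\sigma+r}$ to $X_j^\sigma$. By Friedrichs' lemma, $\cH^\infty$ is dense in $X_j^\sigma$. A subscript $c$ indicates fields on $\Omega$ which vanish near $|t|=\tau$.

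\begin{lemma}\label{lem-red}
Let $0\le\delta\le1$, $U\in\cH^\sigma_c$, and $F=L_\delta U\in\cH^{\sigma+1}$. Define
\begin{gather*}
\varphi^j=S_0U^j,\qquad W^j=U^j-\nabla\varphi^j,\qquad G^j=F^j-m_\delta W^j,\\
u^j=\tr\varphi^j,\qquad f^j=-\cT_{-\delta}^*F^j,\qquad w^j=\cT_{-\delta}^*m_\delta W^j .
\end{gather*}
Then $\nabla\varphi^j=\cT_\delta u^j+\cD_\delta G^j$ and
\begin{equation}\label{reduced}
P^j_\delta u^j=f^j+w^j .
\end{equation}
With $[U]_\sigma=\|U\|_\sigma+\|F\|_{\sigma+1}$, we have
\begin{gather}
\|U^j-\cT_\delta u^j\|_{\sigma+1}+\|u^j-\cE^*U^j\|_{\sigma+1}+\delta\|u^j\|_{\sigma+1}\le C[U]_\sigma,\label{red1}\\
\|(u^j,U^j)\|_{X_j^\sigma}+\|(w^j,W^j)\|_{X_{j'}^{\sigma+1}}\le C[U]_\sigma .\label{red2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{homotopy} and the equations,
\begin{equation}\label{W}
W^j=(-1)^{j'}i\omega S_1\big(m^{j'}_\delta U^{j'}-F^{j'}\big)+\Pi_1U^j .
\end{equation}
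So $\|(W^j,G^j)\|_{\sigma+1}\le C[U]_\sigma$ and $\varphi^j\in\cV^\sigma$. Since $\dive(m_\delta\nabla\varphi^j-G^j)=\dive(m_\delta U^j-F^j)=0$ in all of $\Omega$, Lemma~\ref{lem-Dir} gives the formula for $\nabla\varphi^j$ and \eqref{reduced}. As $u^j=\cE^*\nabla\varphi^j$, the first two bounds in \eqref{red1} follow.

By \eqref{loss}, $\delta\|v\|_0\le C\|P_\delta v\|_0$, and hence $\|Pv\|_0\le C\|P_\delta v\|_0$. Apply this to $v=\Lambda^{\sigma+1}(1+\eta\Lambda)^{-1}u^j$, commute, and let $\eta\to0$. We get
\[
\delta\|u^j\|_{\sigma+1}+\|P^ju^j\|_{\sigma+1}\le C\big(\|P^j_\delta u^j\|_{\sigma+1}+\|u^j\|_\sigma\big)\le C[U]_\sigma .
\]
This bounds $u^j$, and therefore $U^j$, in $X_j^\sigma$. Inserting the bound for $U^{j'}$ in \eqref{W} completes the proof.
\end{proof}

From now until the end of Section~\ref{sec1}, the medium is admissible. For $U\in\cB^*$, Lemma~\ref{lem-red} applies with any $\sigma<-1/2$. Thus $u^j\in\cH^\sigma$ and $w^j\in\cH^{\sigma+1}$, which is just short of what is needed to define $\la w^j,u^j\ra$. The point of \eqref{red2} is that these two distributions satisfy \emph{different} equations. The following lemma, which is the key ingredient of the proof, turns this into a gain.

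\begin{lemma}\label{lem-pair}
There is $\kappa\in(0,1/4)$ such that, on $\Gamma$ and on $\Omega$,
\[
|\la u,v\ra|\le C\|u\|_{X_1^\sigma}\|v\|_{X_2^{\sigma'}}\qquad\text{whenever }\sigma+\sigma'\ge-\kappa .
\]
\end{lemma}

\begin{proof}
The estimate on $\Omega$ follows from the one on $\Gamma$ by integration in $t$. Take a smooth dyadic partition $\sum_l\beta_l(\Lambda)^2=1$ and put $u_l=\beta_l(\Lambda)u$. By almost orthogonality,
\[
\sum_l4^{l\sigma}\big(\|u_l\|_0^2+4^l\|P^1u_l\|_0^2\big)\le C\|u\|_{X_1^\sigma}^2 ,
\]
and likewise for $v$. It therefore suffices to prove $|\la u,v\ra|\le Ch^\kappa$ for small $h$, when $u,v$ are spectrally supported in $\frac12\le h\Lambda\le2$ and
\[
\|u\|_0+h^{-1}\|P^1u\|_0\le1,\qquad \|v\|_0+h^{-1}\|P^2v\|_0\le1 .
\]
At these frequencies $P^j$ is a semiclassical operator with principal symbol $p_j$. By a finite partition of unity, it is enough to estimate $\la\Op_h(b)u,v\ra$ for real $b\in C_c^\infty(T^*\Gamma\setminus0)$ supported near a given point $\rho$. If $\rho\notin\Sigma_1\cap\Sigma_2$, this is $O(h)$ by ellipticity.

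Let $\rho\in\Sigma_1\cap\Sigma_2$. Finite contact is unaffected by multiplying the $q_j$ by positive functions. Hence there is a flow box around $\rho$ in which $\sH_{p_1}=\partial_r$ and $|\partial_r^np_2|\ge c>0$ for some $n\ge1$. By the sublevel set estimate, $\{|p_2|\le\eta\}$ meets each flow line of the box in a set of length $O(\eta^{1/n})$. Choose $\theta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
\[
\eta=h^{1/8},\qquad b_0=b\,\theta(p_2/\eta).
\]
We use the class of symbols whose derivatives of order $i$ are $O(\eta^{-i})$. In this class each step of the symbolic calculus gains $h\eta^{-2}=h^{3/4}$, and $\|\Op_h(a)\|\le C\sup|a|+O(h^{3/8})$; see \cite[Chapter 4]{Zw}.

We have $b-b_0=\eta^{-1}p_2b_1$ with $b_1$ in this class. Consequently
\[
|\la\Op_h(b-b_0)u,v\ra|\le C\eta^{-1}\big(\|P^2v\|_0+h^{3/4}\big)\le Ch^{5/8}.
\]
Next let $a=\tilde b\int_{-\infty}^rb_0^2\,dr'$, where $\tilde b$ is a cutoff to the box, equal to $1$ near $\supp b$. Then $a$ is in the class, $a=O(\eta^{1/n})$, and $\sH_{p_1}a=b_0^2+O(\eta^{1/n})$. Hence
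\[
\|\Op_h(b_0)u\|_0^2\le h^{-1}\big|\la[P^1,\Op_h(a)]u,u\ra\big|+C\eta^{1/n}
\le2h^{-1}\|P^1u\|_0\,\|\Op_h(a)\|+C\eta^{1/n}\le C\eta^{1/n}.
\]
The lemma follows with $\kappa=1/(16n)$ for the largest $n$ which occurs.
\end{proof}

We now construct the multipliers. Let $k$ be an escape function for $q=q_j$ and let $y=k/|\xi|$. On $\Sigma\cap\{k=0\}$ we have $\sH_py>0$. So, for small $y_0>0$, there is a conic neighborhood $\cN$ of $\Sigma$ such that
\begin{equation}\label{nbhd}
\sH_pk\ge c\ \text{ in }\cN,\qquad |\xi|\sH_py\ge c\ \text{ in }\cN\cap\{|y|\le y_0\},\qquad y>y_0\ \text{ on }\Sigma^+ .
\end{equation}
Let $\psi$ be smooth, odd, and nondecreasing, with $\psi'(0)>0$ and $\psi=1$ on $[y_0,\infty)$. Set
\[
\varrho=|\xi|\,\frac y{\psi(y)},\qquad a_h=\frac k{1+h\varrho},\qquad A_h=\Op(a_h),\qquad 0<h\le1 .
\]
The function $\varrho$ is smooth, positive, homogeneous of degree one, and equal to $k$ near $\Sigma^+$. For $-\frac12\le\sigma\le0$, the family $h^{-2\sigma}A_h$ is bounded in $\Psi^{2\sigma+1}$.

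\begin{lemma}\label{lem-virial}
For $-\frac12\le\sigma\le0$, $0<h\le1$, and $u\in L^2(\Gamma)$,
\[
h^{-2\sigma}\|(1+h\Lambda)^{-1}u\|_0^2\le C\Big(h^{-2\sigma}|\la P^ju,A_hu\ra|+\|u\|^2_{X_j^{\sigma-1/2}}\Big).
\]
\end{lemma}

\begin{proof}
Since $k/\varrho=\psi(y)$, \eqref{nbhd} gives
\[
\sH_pa_h=\frac{\sH_pk+h\varrho^2\psi'(y)\sH_py}{(1+h\varrho)^2}\ge\frac c{(1+h|\xi|)^2}\qquad\text{in }\cN .
\]
Outside $\cN$ we have $|p|\ge c$. Hence the symbols
\[
h^{-2\sigma}\big(\sH_pa_h-c(1+h|\xi|)^{-2}\big)+C|\xi|^{2\sigma}p^2
\]
are nonnegative for $|\xi|\ge1$ and bounded in $S^{2\sigma}$. The conclusion follows from the sharp G\aa rding inequality and the identity $\la i[P,A_h]u,u\ra=2\Im\la Pu,A_hu\ra$.
\end{proof}

\begin{lemma}\label{lem-apriori}
Let $0<\delta\le1$, $U\in\cH^0_c$, and $F=L_\delta U\in\cB$. Then
\begin{equation}\label{apriori}
\|U\|_{\cB^*}+\delta^{1/2}\|(u^1,u^2)\|_0\le C\big(\|F\|_\cB+\|U\|_{-(1+\kappa)/2}\big).
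\end{equation}
For each $\rho\in\Sigma_j\setminus\Sigma_j^+$ there is $B\in\Psi^{\kappa/4}$, elliptic at $\rho$ and independent of $\delta$ and $U$, such that if $F\in\cH^1$, then
\begin{equation}\label{incoming}
\|Bu^j\|_{-1/2}\le C\big(\|F\|_1+\|U\|_{\cB^*}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $N=[U]_{-(1+\kappa)/2}$, which is bounded by the right side of \eqref{apriori}. For $A$ in a bounded subset of $\Psi^0$, Lemma~\ref{lem-pair} and \eqref{red2} give
\[
|\la f+w,Au\ra|\le C\big(\|F\|_\cB\|u\|_{\cB^*}+N^2\big).
\]
Take $A=1$. By \eqref{reduced} and \eqref{loss}, $\delta\|u\|_0^2$ obeys the same bound. Since $Pu=f+w+i\delta M_\delta u$, so does $|\la Pu,hA_hu\ra|$. Moreover $\|u\|_{\cB^*}^2\le C\sup_hh\|(1+h\Lambda)^{-1}u\|_0^2$. Lemma~\ref{lem-virial} with $\sigma=-\frac12$ now yields
\[
\|u\|_{\cB^*}^2+\delta\|u\|_0^2\le C\big(\|F\|_\cB\|u\|_{\cB^*}+N^2\big).
\]
Together with \eqref{red1}, this proves \eqref{apriori}.

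For \eqref{incoming}, use Lemma~\ref{lem-escape} to choose an escape function with $k(\rho)<0$, and take $y_0<|y(\rho)|$ in \eqref{nbhd}. Let $\psi_-$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-y_0]$ and to $0$ on $[-y_0/2,\infty)$. Put $b=\psi_-(y)|k|^{\kappa/4}$ and $B=\Op(b)$. By \eqref{nbhd}, $-\sH_p(b^2)\ge cb^2/|\xi|$ in $\cN$. Note that $u\in\cH^1$, by \eqref{red1} with $\sigma=0$. As in Lemma~\ref{lem-virial}, the sharp G\aa rding inequality gives
\[
c\|Bu\|_{-1/2}^2\le-2\Im\la f+w,B^*Bu\ra-2\delta\Re\la BM_\delta u,Bu\ra+C\|u\|^2_{X_j^{\kappa/4-1}} .
\]
By \eqref{red2} with $\sigma=-\frac12-\frac\kappa4$ and Lemma~\ref{lem-pair}, the first and last terms are at most $C(\|F\|_1+\|U\|_{\cB^*})^2$. By \eqref{loss}, the middle term is at most $2\delta|\la[B,M_\delta]u,Bu\ra|\le C\delta\|u\|_0^2$, which is controlled by \eqref{apriori}.
\end{proof}

We turn to the lossless equation. Let $\cZ$ be the space of $U\in\cB^*_c$ with $L_0U\in\cB$. The flux into the interface is
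\[
\cF(U)=\Im\la L_0U,U\ra,\qquad U\in\cZ .
\]
Choose a real $\beta\in C_c^\infty(0,\infty)$ with $\int\beta^2=1$ and $\beta(\varrho)>0$ for $\frac12\le|\xi|\le4$. Set $\vartheta(r)=\int_r^\infty\beta^2$ and $C_h=\Op(\vartheta(h\varrho))$. For $a\ge0$, the family $h^aC_h$ is bounded in $\Psi^{-a}$, and $h^{-a}(C_h-1)$ is bounded in $\Psi^a$. Hence $h^{-a}[P,C_h]$ is bounded in $\Psi^{a-1}$ for every real $a$. Taking $a=\pm1$, we find
\[
2^{l/2}\|\pi_l[P,C_h]u\|_0\le C\min\{h2^l,(h2^l)^{-1}\}\|u\|_{\cB^*} .
\]
Thus $[P,C_h]:\cB^*\to\cB$ is uniformly bounded. It tends to zero on smooth functions, so
\begin{equation}\label{small}
\|[P,C_h]u\|_\cB\to0\quad\text{as }h\to0,\qquad\text{for }u\in\cB_0^* .
\end{equation}
The same holds for $\Op(h\beta(h\varrho)^2)$ in place of $[P,C_h]$.

\begin{lemma}\label{lem-flux}
Let $U,U'\in\cZ$.
\begin{enumerate}
\item[1)] If $U\in\cB_0^*$, then $\la L_0U,U'\ra=\la U,L_0U'\ra$. In particular $\cF(U)=0$.
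\item[2)] If $U$ satisfies \eqref{RC}, then $\cF(U)\ge0$, with equality only if $U\in\cB_0^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem-red} with $\sigma=-(1+\kappa)/2$. By \eqref{red1}, membership in $\cB_0^*$ holds for $U^j$ if and only if it holds for $u^j$, and the same is true of \eqref{RC}. We claim that
\begin{equation}\label{flux}
2\cF(U)=-\lim_{h\to0}\sum_j\la i[P^j,C_h^j]u^j,u^j\ra .
\end{equation}
The $j$-th component of $\cM W=\cM U=F-m_0U$ lies in $X_j^\sigma$, and $W^j\in X_{j'}^{\sigma+1}$. So $\la\cM W,W\ra$ is defined, by Lemma~\ref{lem-pair}. To see that it is real, regularize $W$, viewed as a pair of one-forms, by the heat semigroup of the Hodge Laplacian of $\Gamma$. This family commutes with $d$, has order $0$, and converges strongly to the identity in all the spaces $X_i^{s}$. The regularized fields are compactly supported elements of $H(\curl,\Omega)$, on which $\cM$ is symmetric. Now
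\[
\la F,U\ra=\la F,\nabla\varphi\ra+\la m_0\nabla\varphi,W\ra+\la m_0W,W\ra+\la\cM W,W\ra ,
\]
and the last two terms are real. Since $\cD_0$ is symmetric,
\[
\cF(U)=\Im\la G,\nabla\varphi\ra=\Im\la G,\cT_0u\ra=-\Im\la f+w,u\ra=-\lim_{h\to0}\sum_j\Im\la P^ju^j,C_h^ju^j\ra .
\]
This is \eqref{flux}. Assertion 1) follows from it by polarization and \eqref{small}.

For 2), recall that $\sH_p\varrho=\sH_pk>0$ near $\Sigma^+$. We can thus write $\sH_p\varrho=e^2+e'$, where $e,e'$ are smooth and homogeneous of degree $0$, $e>0$, and $e'=0$ near $\Sigma^+$. The symbolic calculus gives, with a remainder which is $O(h^{1/2})$ in $\Psi^{-3/2}$,
\[
-\la i[P,C_h]u,u\ra=h\|\Op(e\beta(h\varrho))u\|_0^2+\la\Op(h\beta(h\varrho)^2)\Op(e')u,u\ra+O(h^{1/2}).
\]
The second term tends to $0$, because $\Op(e')u\in\cB_0^*$. Hence $\cF(U)\ge0$. If $\cF(U)=0$, the first term tends to $0$ for both values of $j$. Since $e\beta(\varrho)>0$ for $\frac12\le|\xi|\le4$, taking $h=2^{-l}$ gives $2^{-l/2}\|\pi_lu^j\|_0\to0$.
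\end{proof}

It remains to pass from the collar to $\R^3$. Fix a real $\chi=\chi(t)\in C_c^\infty(\Omega)$ equal to $1$ near $\Gamma$, and put $R_1=R_0+1$. For a radiating solution set
\[
\|U\|_*=\|U\|_{\cB^*}+\|U\|_{L^2(B_{R_1}\setminus\Omega)},\qquad
\cR(U)=\frac1\omega\Re\int_{\partial B_{R_1}}(E\times\bar H)\cdot\frac x{|x|} .
\]
By Rellich's lemma \cite[Chapter 6]{CK}, $\cR(U)\ge0$, and equality forces $U=0$ outside $B_{R_0}$. For solutions of finite energy, integration by parts gives
\begin{equation}\label{energy}
\Im\la F,U\ra=\cR(U)+\delta\|U\|^2_{L^2(D)} .
\end{equation}

\begin{lemma}\label{lem-global}
Let $0\le\delta\le1$, and let $U$ be a radiating solution of $L_\delta U=F$ with $F\in\cY$.
\begin{enumerate}
\item[1)] For compact $K\subset\R^3\setminus\Gamma$,
\[
\|L_\delta(\chi U)\|_\cB+\|U\|_{L^2(K)}\le C_K\big(\|F\|_\cY+\|U\|_{H^{-1}(B_{R_1})}\big).
\]
The same holds with $\cH^1,\cY^1$ in place of $\cB,\cY$.
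\item[2)] If $\delta=0$, then $\Im\la F,U\ra=\cR(U)+\cF(\chi U)$.
\item[3)] If $\delta=0$, $F=0$, and $U$ vanishes on a nonempty open set, then $U=0$.
\item[4)] Let $U_n$ be radiating solutions with $\sup_n\|U_n\|_*<\infty$. Assume that the corresponding media and losses converge, and that the sources converge in $L^2$. Then a subsequence converges in $H^{-1}(B_{R_1})$, in $L^2_\loc(\R^3\setminus\Gamma)$, and in $\cH^\sigma$ for all $\sigma<-\frac12$, to a radiating solution of the limit equation.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Away from $\Gamma$, the system $L_\delta U=F$, $\dive(m_\delta U)=\dive F$ has injective principal symbol. For $\zeta\in C_c^\infty(\R^3\setminus\Gamma)$, a left parametrix gives
\begin{equation}\label{parametrix}
\zeta U=\mathcal KF+\mathcal K'U .
\end{equation}
Here $\mathcal K,\mathcal K'$ are pseudodifferential operators on $\R^3$ of orders $0$ and $-\infty$. Their kernels are supported near $\supp\zeta\times\supp\zeta$ and depend continuously on the coefficients. If $\supp\zeta\subset\Omega\setminus\Gamma$, then $\mathcal K$ is bounded on $\cH^0$ and on $\cH^1$, hence on $\cB$. Since $L_\delta(\chi U)=\chi F+[\cM,\chi]U$, this proves 1) for $K\subset B_{R_1}$. The Stratton--Chu formula on $\partial B_{R_0+1/2}$ takes care of the exterior.

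2) Away from $\Gamma$ we have $\Im(F\cdot\bar U)=\omega^{-1}\dive\Re(E\times\bar H)$. Multiply by $1-\chi^2$, integrate over $B_{R_1}$, and use
\[
\Im\la[\cM,\chi]U,\chi U\ra=\frac1\omega\int\nabla(\chi^2)\cdot\Re(E\times\bar H).
\]

3) Maxwell systems with smooth, real, positive definite coefficients have the unique continuation property \cite{NW}. So do those with negative definite coefficients, by the change $H\to-H$. Thus $U$ vanishes on a component of $\R^3\setminus\Gamma$. Suppose that $U=0$ on one side of a component of $\Gamma$, and extend the coefficients of the other side smoothly across that component. Since $U$ is square integrable in $t$, it solves the extended system nearby. It is therefore smooth there, and it vanishes on the other side too. Finitely many steps give $U=0$.

4) The sequence is bounded in $H^{-3/4}(B_{R_1})$, hence precompact in $H^{-1}(B_{R_1})$. By \eqref{parametrix} and the Stratton--Chu formula, it is precompact in $L^2_\loc(\R^3\setminus\Gamma)$, and the Silver--M\"uller condition passes to the limit. In $\Omega$, the equations bound $\partial_t(\nu\times U_n^j)$ in $\cH^{-2}$. So $\nu\times U_n^j$ is precompact in $\cH^{-3}$. The normal components of the equations express $\nu\cdot m_\delta U_n^j$ through the source and tangential derivatives of $\nu\times U_n^{j'}$. Since $|\la m_\delta\nu,\nu\ra|\ge c$, the sequence $U_n$ is precompact in $\cH^{-4}$. Interpolation with the bound in $\cB^*$ concludes the proof.
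\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{sec-proof1}

We begin with \eqref{main}. The first two inequalities in \eqref{nbhd} and the lower bounds used in Lemma~\ref{lem-pair} persist under small perturbations of the medium. The remaining constants depend on finitely many seminorms of the coefficients. Hence \eqref{apriori} holds uniformly for nearby media. Applying it to $\chi U_\delta$ and using part 1) of Lemma~\ref{lem-global}, we obtain
\begin{equation}\label{semi}
\|U_\delta\|_*\le C\big(\|F\|_\cY+\|U_\delta\|_{-(1+\kappa)/2}+\|U_\delta\|_{H^{-1}(B_{R_1})}\big).
\end{equation}
Suppose that the bound $\|U_\delta\|_*\le C\|F\|_\cY$ holds in no neighborhood of the medium. Then there are media converging to it, losses $\delta_n\to\delta_*\in[0,1]$, and solutions $U_n$ with $\|U_n\|_*=1$ and $\|F_n\|_\cY\to0$. Let $U$ be a limit given by part 4) of Lemma~\ref{lem-global}. By \eqref{energy}, $\cR(U)=0$, and $U=0$ in $D$ if $\delta_*>0$. In either case $L_0U=0$, and $U$ vanishes outside $B_{R_0}$. Hence $U=0$, which contradicts \eqref{semi}. Estimate \eqref{main} now follows from part 1) of Lemma~\ref{lem-global} and \eqref{energy}.

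We next show that every limit point $U$ of $U_\delta$ as $\delta\to0$ is outgoing. Assume first that $F\in\cY^1$, and let $u^j$ be associated with $\chi U$. Passing to the limit in \eqref{incoming}, we see that $u^j$ is microlocally in $H^{-1/2}$ at each point of $\Sigma_j\setminus\Sigma_j^+$. The same is true outside $\Sigma_j$, because $P^ju^j\in L^2$. This gives \eqref{RC} for $u^j$, and hence for $U^j$. The case $F\in\cY$ follows by density, since \eqref{main} holds and \eqref{RC} defines a closed subspace of $\cB^*$.

If $U$ is an outgoing solution with $F=0$, then $\cR(U)+\cF(\chi U)=0$. Both terms are nonnegative, the second by Lemma~\ref{lem-flux}. So $\cR(U)=0$, and $U=0$. This proves uniqueness. By part 4) of Lemma~\ref{lem-global}, the whole family $U_\delta$ converges to $U_0$ as stated. Finally, \eqref{energy} and part 2) of that lemma give
\begin{equation}\label{power}
\cP(F)=\Im\la F,U_0\ra-\cR(U_0)=\cF(\chi U_0).
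\end{equation}
The proof is complete. \qed

\section{Dynamical approach for the nontrapping condition}\label{sec2}

In this section we perturb the dynamics of rays within the class of quadratic forms. We first collect some lemmas, then prove Theorem~\ref{thm2}, and end with two applications.

\subsection{Some useful lemmas}

Let $q$ be a smooth quadratic form on $T^*\Gamma$. Identify the quotient of $T^*\Gamma\setminus0$ by dilations with the unit bundle $S^*\Gamma$, which carries the contact form $\alpha=\xi\,dx$. Let $\hat\Sigma=\Sigma\cap S^*\Gamma$, and let $\hat V$ be the vector field induced on it by $V=|\xi|^{-1}\sH_q$. The \emph{mirror map} $(x,\xi)\mapsto(x,-\xi)$ preserves $\hat\Sigma$ and reverses $\hat V$.

Call $q$ \emph{regular} if $q(x,\cdot)\not\equiv0$ for every $x$, $dq\ne0$ on $\Sigma$, and the zeros of $\hat V$ are nondegenerate. Then $\hat\Sigma$ is a closed orientable surface. The zeros of $\hat V$ are the points where $T\hat\Sigma=\ker\alpha$. Elsewhere $\hat V$ spans $T\hat\Sigma\cap\ker\alpha$, and we call $\alpha>0$ the \emph{left} side of an orbit. An orbit is \emph{captured} if it tends, as $s\to+\infty$, to a sink or to an attracting hyperbolic closed orbit. A \emph{connection} is an orbit going from a saddle to a saddle.

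We use three classical facts on smooth flows with finitely many zeros on a closed orientable surface. Limit sets are taken as $s\to+\infty$.
\begin{enumerate}
\item[(F1)] A limit set without zeros is a closed orbit or a whole component. In the second case the component is a torus on which every orbit is dense \cite{Sc}.
\item[(F2)] A limit set is a zero, or a closed orbit, or a union of zeros and orbits joining them, or it contains a nontrivially recurrent orbit \cite[Theorem 2.6.1]{NZ}.
\item[(F3)] Every nontrivially recurrent orbit meets a closed transversal \cite[Chapter 4]{PM}.
\end{enumerate}

\begin{lemma}\label{lem-regular}
Regular forms are open and dense, and the zeros of their fields $\hat V$ are hyperbolic. A regular form has no trapped ray if all its unstable separatrices are captured, all its closed orbits are hyperbolic, and every component of $\hat\Sigma$ without zeros contains a closed orbit.
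\end{lemma}

\begin{proof}
In local coordinates write $\xi=\lambda(-z,1)$, so that $q=\lambda^2g$ with $g=g_0(x)+g_1(x)z+g_2(x)z^2$. Quadratic forms therefore realize all $2$-jets at a point of $S^*\Gamma$. The zeros of $\hat V$ are the zeros of $(g,g_z,g_{x_1}+zg_{x_2})$, and they are nondegenerate when this map has invertible differential. Density follows from the transversality theorem, and openness is clear.

The Liouville measure on $\Sigma$, multiplied by $|\xi|$, is invariant under $V$. It has the form $d|\xi|\,dA$, with $dA$ a smooth positive density on $\hat\Sigma$. Hence
\begin{equation}\label{div}
\frac d{ds}\log|\xi(s)|=-\dive_{dA}\hat V .
\end{equation}
At a zero of $\hat V$ the left side is not zero, because $dq\ne0$. A nondegenerate zero with nonzero divergence is hyperbolic.

Under the last hypotheses, \eqref{div} shows that $|\xi|$ is unbounded over zeros, closed orbits, and captured orbits. By mirror symmetry it is also unbounded over stable separatrices. Consider any other orbit. If its limit set contained a sink, the orbit would be captured. If it contained a saddle, it would contain an unstable separatrix, and the orbit would again be captured, since basins are open. By (F1), its limit set is therefore a closed orbit. This closed orbit is hyperbolic, hence attracting. So there is no other orbit.
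\end{proof}

\begin{lemma}\label{lem-monotone}
Let $q_t$ be a smooth family of regular forms. Carry transversals from $\hat\Sigma_0$ to $\hat\Sigma_t$ along curves tangent to $\ker\alpha$, and use on them a coordinate $y$ increasing to the left. The holonomy $f_t$ between two transversals satisfies
\begin{equation}\label{Melnikov}
\partial_tf_t(y)=c\int\partial_tq_t\,dr,\qquad c=c(y,t)>0,
\end{equation}
the integral being taken along the corresponding orbit arc of $\sH_{q_t}$. If $\partial_tq_t>0$ on $\Sigma_t$, then:
\begin{enumerate}
\item[1)] for almost every $t$, all closed orbits are hyperbolic;
\item[2)] a component without zeros has a closed orbit for some arbitrarily small $t$;
\item[3)] if $q_0$ has a closed orbit whose return map is not the identity, then the same component has a hyperbolic closed orbit for some arbitrarily small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
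Along a family of null orbits of $\sH_{q_t}$ we have $\xi\cdot\dot x=2q_t=0$. Differentiating in $t$, we obtain
\[
\frac d{dr}(\xi\cdot\partial_tx)=\dot\xi\cdot\partial_tx-\partial_t\xi\cdot\dot x
=-\partial_xq_t\cdot\partial_tx-\partial_\xi q_t\cdot\partial_t\xi=\partial_tq_t .
\]
At the initial point $\xi\cdot\partial_tx=0$, and at the final point it is a positive multiple of $\partial_tf_t$. This proves \eqref{Melnikov}.

If $\partial_tq_t>0$, the fixed points of a local return map form a graph $t=\theta(y)$, and the nonhyperbolic ones are the critical points of $\theta$. Countably many such graphs cover all closed orbits, so 1) follows from Sard's theorem.

For 2), suppose that the component has no closed orbit for $t=0$. By (F1) and (F3), the flow on it is the suspension of a circle diffeomorphism $f_0$ with irrational rotation number. Since $f_t>f_0$ for $t>0$, the rotation number strictly increases \cite[Proposition 11.1.9]{KH}. By continuity it takes rational values.

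For 3), let $f_0(0)=0$ and $f_0(y_1)\ne y_1$. For small $t$ of a suitable sign, $f_t(y)-y$ changes sign between $0$ and $y_1$. Now apply 1).
\end{proof}

We also need a local perturbation. Let $q$ be regular. The points with $\partial_\xi q\ne0$ are dense in each nonconstant orbit, since otherwise $q$ would vanish on a fiber. Near such a point $\rho$, the form $q$ is a product of two independent linear forms. We can choose coordinates in which $\rho=(0,dx_2)$ and $q=\xi_1\ell(x,\xi)$ with $\ell(\rho)>0$. Let $\phi\ge0$ be smooth and supported in a small coordinate square, with $\phi(0)>0$, and set
\begin{equation}\label{push}
q_t=(\xi_1+t\phi(x)\xi_2)\,\ell .
\end{equation}
Over the square, $\hat\Sigma_t$ has four sheets, which we identify with those of $\hat\Sigma$ by projection. We call the sheet through $\rho$ the \emph{box}. On the box and on its mirror image, the orbits solve $dx_2/dx_1=t\phi$, and $\partial_tq_t\ge0$. All other orbit arcs are only reparametrized. By \eqref{Melnikov}, for $t>0$ orbits are displaced to their left in \emph{both} the box and its mirror image. We call \eqref{push} a \emph{push} to the left at $\rho$. Taking $t<0$ gives a push to the right.

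\subsection{Proof of Theorem~\ref{thm2}}

Let $A$ be a small symmetric matrix field with $A\nu=0$ on $\Gamma$, extended by a cutoff. Adding $A$ to $\eps^+$ changes $q_1$ by $-\la\eps^+\nu,\nu\ra\la A\xi,\xi\ra$, and likewise for $\mu^+$ and $q_2$. So every small perturbation of $(q_1,q_2)$ comes from a small perturbation of the medium, and it suffices to work with the forms.

Finite contact is an open condition, by compactness. Let $q_1$ be regular. A generic $q_2$ does not vanish at the finitely many zeros of the field $\hat V$ of $q_1$. At the other points of the surface $\hat\Sigma_1$, the three equations $q_2=\sH_{q_1}q_2=\sH_{q_1}^2q_2=0$ are independent conditions on the $2$-jet of $q_2$. For generic $q_2$ they have no common solution. Exchanging the indices, we see that finite contact is open and dense.

By Lemma~\ref{lem-escape}, it remains to find a form without trapped rays in any nonempty open set $\cU$ of regular forms. Shrink $\cU$ so that the saddles and their finitely many separatrices can be labeled continuously. Being captured is an open condition for each unstable separatrix. Pass to a neighborhood of a form with the largest number of captured ones. Then each unstable separatrix is captured either for all $q\in\cU$ or for none. We call those of the second kind \emph{free}. Steps 1--4 show that no separatrix is free.

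\medskip
\noindent\emph{Step 1: for $q\in\cU$, no free separatrix tends to a closed orbit.}
First, a free separatrix cannot meet the interior of a compact transversal interval which a return map sends into its interior. Indeed, this situation persists under perturbation. By Lemma~\ref{lem-monotone}, applied to $q+t|\xi|^2$, we may thus assume that all closed orbits are hyperbolic. The return map is increasing, so the separatrix tends to a closed orbit and is captured.

Now suppose that a free separatrix tends to a closed orbit $y=0$, say from the left. Then $f(0)=0$ and $f(y_1)<y_1$ for some small $y_1>0$. For $q+t|\xi|^2$ with small $t>0$, the interval $[0,y_1]$ is sent into its interior, and the separatrix still enters it. This is impossible.

\medskip
Orbits just to the left of a stable separatrix pass the saddle and then follow, on its left, one of the unstable separatrices. We call it the \emph{left successor}, and define the right successor in the same way. A \emph{circuit} is a cycle of connections in which each is the left successor of the previous one, or each is the right successor. Note that connections are free.

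\medskip
\noindent\emph{Step 2: no $q\in\cU$ has a circuit.}
A circuit has an increasing return map $f$ on a one-sided interval $(0,y_*)$, where $y$ measures the distance to the circuit, and $f(0+)=0$. If $f$ is the identity, push at a point of a neighboring closed orbit, with the box and its mirror image disjoint from the circuit. By \eqref{Melnikov}, $f$ is then no longer the identity. The return map of the mirror circuit is conjugate to $f^{-1}$. So we may assume that $f(y_1)<y_1$ for some $y_1$.

Say that the return map is defined on the left. Push to the left at a point of a connection $\gamma$ of the circuit, and compute the return map on the exit side of the box. For small $t>0$, the separatrix $\gamma$ leaves the box at a small height $c>0$. The passages near the saddles are unchanged, and all other displacements are small and directed to the left. Hence orbits starting in $(0,y_1]$ still follow the circuit, and they return to the box on the left of $\gamma$. Thus $c<f_t(y)<y_1$ on $(0,y_1]$. The interval $[c/2,y_1]$ is of the kind excluded in Step 1.

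\medskip
We record a consequence. Let $q\in\cU$, and let $\gamma$ be a free separatrix which is not a connection. By (F1) and Step 1, its limit set contains a saddle. So $\gamma$ accumulates on a stable separatrix from one side. If that separatrix is a connection, then $\gamma$ also accumulates on its predecessor on the same side. There are no circuits, so this process stops. In view of (F2) and (F3), we conclude:
\begin{enumerate}
\item[(a)] $\gamma$ accumulates on a stable separatrix which is not a connection;
\item[(b)] $\gamma$ crosses some closed transversal infinitely often.
\end{enumerate}
Choose now $q\in\cU$ with the largest possible number of connections.

\medskip
\noindent\emph{Step 3: for this $q$, every free separatrix is a connection.}
Otherwise, by (a), some free $\gamma$ accumulates on a stable separatrix $\gamma'$, say from the right, and neither is a connection. Push to the left at a point of $\gamma'$, with $0\le t\le t_0$ and $q_t\in\cU$. The mirror image of $\gamma'$ is an unstable separatrix, hence differs from $\gamma'$. We can therefore take the box so small that it and its mirror image miss all connections, as well as the part of $\gamma'$ after the box. Then all connections persist. By maximality, the continuation $\gamma_t$ of $\gamma$ is never a connection. In particular, it never leaves the box at the height $y=0$ of $\gamma'$.

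Choose $\eta>0$ so that, for $t=t_0$, orbits entering the box at a height in $[-\eta,0]$ leave it at a positive height. Take an arc of $\gamma$ which starts near its saddle and ends on the exit side of the box at a height $y(0)\in(-\eta,0)$. Continue this arc in $t$ by the implicit function theorem. By \eqref{Melnikov}, its final height $y(t)$ and the height of its last entry into the box are nondecreasing. Moreover $y(t)<0$. By the choice of $\eta$, the continuation cannot reach $t_0$. It is thus defined on a maximal interval $[0,t_*)$ with $t_*\le t_0$, and $y(t)$ has a limit $y^*$.

The travel time along the arc tends to infinity as $t\to t_*$. Otherwise $\gamma_{t_*}$ would cross the exit side at $y^*$, and the continuation could be extended. By (b), $\gamma_{t_*}$ crosses a closed transversal infinitely often. Moving this transversal slightly along the flow, we may assume that it misses the initial point of the arcs and the point $y^*$. For $t$ near $t_*$ it remains transversal and misses the endpoints of the arcs. So the number of its crossings with the arcs is constant. But the arcs approximate arbitrarily long pieces of $\gamma_{t_*}$, and hence this number tends to infinity. This is a contradiction.

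\medskip
\noindent\emph{Step 4: no separatrix is free.}
Otherwise, start from a free separatrix and take left successors. By Steps 2 and 3, we reach a connection whose left successor is captured. After a small push to the left on this connection, it follows its successor into the basin of an attractor. It is then captured, although it is free.

\medskip
\noindent\emph{Step 5: conclusion.}
Consider a component of $\hat\Sigma$ without zeros. By part 2) of Lemma~\ref{lem-monotone}, we may assume that it has a closed orbit. If its return map is the identity, we push on a neighboring closed orbit, away from the first one and its mirror image. Part 3) of the lemma then gives a hyperbolic closed orbit, which persists on an open subset of $\cU$. We treat these components in turn, and finally apply part 1). The resulting form has no trapped ray, by Lemma~\ref{lem-regular}. \qed

\subsection{Some applications}

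The first application concerns isotropic contrasts which cross the critical value $-1$.

\begin{corollary}
Assume that $\eps^\pm=a^\pm I$ and $\mu^\pm=b^\pm I$ on $\Gamma$. If $0$ is a regular value of $a^++a^-$ and of $b^++b^-$ on $\Gamma$, and the two zero sets are disjoint, then the medium is admissible.
\end{corollary}

\begin{proof}
We have $q_1=g|\xi|^2$ with $g=(a^-)^2-(a^+)^2$, and $-\la\nabla_\Gamma g,\xi\ra$ is an escape function. The same holds for $q_2$, and $\Sigma_1\cap\Sigma_2=\emptyset$.
\end{proof}

The second concerns a homogeneous anisotropic material in vacuum. Strictly convex means that the second fundamental form $\mathrm{II}$ is positive definite.

\begin{corollary}\label{cor-convex}
Let $\eps^+=\mu^+=I$, and let $\eps^-,\mu^-$ be constant. Assume that the matrices $g_1=\cof\eps^--I$ and $g_2=\cof\mu^--I$ are invertible and not proportional. Then the medium is admissible for an open and dense set of smooth strictly convex bodies $D$, in the $C^\infty$ topology.
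\end{corollary}

\begin{proof}
With $T=\nu\times\xi$, Lagrange's identity gives $q_j=\la g_jT,T\ra$. The Gauss map is a diffeomorphism, so $T:S^*\Gamma\to S^2$ is a circle fibration. Along a fiber, $\la\nu,T\ra=0$ gives $\mathrm{II}(\dot x,T)=0$, with $\dot x\ne0$. Thus $\dot x$ is not parallel to $T$, that is, $\la\xi,\dot x\ra\neq0$. The fibers are therefore transverse to $\ker\alpha$.

The set $\hat\Sigma_j$ is the preimage of the nondegenerate conic $\la g_jT,T\ra=0$. It follows that $q_j$ is regular, that $\hat V$ has no zeros, and that $T$ moves along the conic with nonzero speed. On this conic, $\la g_{j'}T,T\ra$ has only zeros of finite order. So finite contact always holds.

To obtain nontrapping for $q_j$, we repeat Step 5 above with perturbations of the shape. Parametrize $\Gamma$ by $X:S^2\to\R^3$. Up to a positive factor, the pullback of $q_j$ is $\la g_jT,T\ra$ with $T=dX(\xi^\perp)$, where $\xi^\perp$ is the rotation of $\xi$ by a right angle in $TS^2$. Replacing $X$ by $X+tY$ gives $\partial_tq_j=2\la g_jT,dY(\xi^\perp)\ra$ at $t=0$. For $Y=g_j^{-1}X$ this is $2|T|^2$, so Lemma~\ref{lem-monotone} applies. For $Y=\phi\,g_j^{-1}\nu$ it is $2\phi\,\mathrm{II}(T,T)$. Take $\phi\ge0$ vanishing near the projection of a closed orbit, but not on the projection of a neighboring one. By \eqref{Melnikov}, this perturbation replaces the push. Hence, for each $j$, the bodies for which $q_j$ has no trapped ray form an open and dense set.
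\end{proof}

\begin{remark}
If $D$ is a ball, then $T$ is proportional to the angular momentum and $|\xi|$ is constant along rays. So all rays are trapped, and the ball is exceptional as soon as $g_1$ or $g_2$ is indefinite.
\end{remark}

\section{Localized resonance}\label{sec3}

In this section the medium is admissible. We prove two lemmas and deduce Theorem~\ref{thm3}.

\subsection{Preliminaries}

The first lemma shows that a field which carries no flux has finite energy.

\begin{lemma}\label{lem-reg}
If $U\in\cZ\cap\cB_0^*$ and $F=L_0U\in\cH^1$, then $U\in\cH^0$ and $\|U\|_0\le C(\|F\|_1+\|U\|_{\cB^*})$. The constant is uniform for nearby media.
\end{lemma}

\begin{proof}
Suppose that $U\in\cH^{\sigma-\kappa/2}$ for some $\sigma\in(-\frac12,0]$. This is true for $\sigma=-\frac12+\frac\kappa4$. Apply Lemma~\ref{lem-virial} to $C_\eta u$, with $C_\eta$ as in \eqref{small}, and put $Y=h^{-\sigma}\|(1+h\Lambda)^{-1}C_\eta u\|_0$. We have
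\[
PC_\eta u=C_\eta f+C_\eta w+[P,C_\eta]u .
\]
Since $A_h(1+h\Lambda)$ is bounded in $\Psi^1$ and $h^{-2\sigma}\le h^{-\sigma}$, the first term contributes at most $C\|F\|_1Y$. Since $h^{-2\sigma}A_h$ is bounded in $\Psi^{2\sigma+1}$, Lemma~\ref{lem-pair} and \eqref{red2} bound the contribution of the second by $C[U]^2_{\sigma-\kappa/2}$. By \eqref{small}, that of the third tends to $0$ as $\eta\to0$ with $h$ fixed. Therefore
\[
\sup_{0<h\le1}h^{-\sigma}\|(1+h\Lambda)^{-1}u^j\|_0\le C\big(\|F\|_1+\|U\|_{\sigma-\kappa/2}\big).
\]
So $u^j\in\cH^{\sigma'}$ for all $\sigma'<\sigma$, and the same holds for $U^j$ by \eqref{red1}. After finitely many steps we can take $\sigma=0$, which gives $\|U\|_0\le C(\|F\|_1+\|U\|_{-\kappa/2})$. Interpolation concludes the proof.
\end{proof}

The second lemma converts an a priori estimate into a Hardy inequality along rays.

\begin{lemma}\label{lem-Hardy}
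Let $\sigma\in\{-1,0\}$. Assume that $\|U\|_\sigma\le C_0\|L_0U\|_{\sigma+1}$ for all $U\in\cH_c^\infty$ with $L_0U\in\cH^\infty$. Then, along every ray,
\begin{equation}\label{Hardy}
\int|b(s)|^2|\xi(s)|^{2\sigma+1}\,ds\le CC_0^2\int|b'(s)|^2|\xi(s)|^{2\sigma+1}\,ds\qquad\text{for all }b\in C_c^\infty(\R).
\end{equation}
The constant $C$ stays bounded along any convergent sequence of media, even if the limit is not admissible.
\end{lemma}

Note that \eqref{Hardy} cannot hold if the weight $|\xi(s)|^{2\sigma+1}$ is bounded on $\R$. To see this, approximate $b(s)=e^{-\eta|s|}$ with $\eta$ small.

\begin{proof}
By symmetry, let the ray lie in $\Sigma_1$. Parametrize it by the time $r$ of $\sH_{p_1}$, so that $dr$ is comparable to $|\xi|\,ds$. An escape function increases strictly along it, so its compact arcs are embedded. Take such an arc containing $\supp b$ in its interior. The normal form for operators of real principal type \cite[Chapter 12]{Zw}, applied finitely many times along the arc, gives a family $z_h$, bounded in $L^2(\Gamma)$, with the following properties near $\supp b$: $P^1z_h=O(h^\infty)$ microlocally, and the semiclassical measure of $z_h$ is $dr$ on the ray. Extend $b$ to an element of $C_c^\infty(T^*\Gamma\setminus0)$ supported there, and put $u=h^\sigma\Op_h(b)z_h$. Then $P^1u=-ih^{\sigma+1}\Op_h(\sH_{p_1}b)z_h+O(h^{\sigma+2})$. As $h\to0$, we obtain
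\begin{equation}\label{beam}
\|u\|_\sigma^2\to\int|b|^2|\xi|^{2\sigma}dr,\qquad
\|P^1u\|_{\sigma+1}^2\to\int\Big|\frac{db}{dr}\Big|^2|\xi|^{2\sigma+2}dr,\qquad
\|u\|_{\sigma-1}\to0 .
\end{equation}

We lift $u$ to an electromagnetic field. Superscripts on $\cT,\cD,\cE$ indicate $j$, and $\delta=0$. Define
\[
Z=\eps_0\cT^1u+\cE^1P^1u,\qquad W=-i\omega S_1Z,\qquad w=(\cT^2)^*\mu_0W .
\]
The map $u\mapsto w$ has order $-1$. Fix $\eta>0$ and a cutoff $\theta$ as in Lemma~\ref{lem-pair}, and set
\begin{gather*}
v=\Op\Big(\frac{1-\theta(p_2/\eta)}{p_2}\Big)w,\qquad H=W+\cT^2v-\cD^2(\mu_0W),\\
Z'=\mu_0H+\cE^2(P^2v-w),\qquad E=\cT^1u+i\omega S_1Z' .
\end{gather*}
By \eqref{jump}, $\dive Z=\dive Z'=0$ in $\Omega$. Hence \eqref{homotopy} gives, for $U=(E,H)$,
\[
L_0U=\big(-\cE^1P^1u+i\omega\eps_0S_1Z'+\Pi_2Z,\ \ -\cE^2(P^2v-w)+\Pi_2Z'\big).
\]
The map $u\mapsto S_1Z'$ has order $-2$. By elliptic regularity, the map $u\mapsto U$ is tangentially smoothing away from $\Gamma$, so the cutoff $\chi$ adds only errors of order $-\infty$. Using also $(\cE^1)^*\cT^1=1$, we find
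\begin{gather*}
\|\chi U\|_\sigma\ge c\|u\|_\sigma-C(\eta)\|u\|_{\sigma-1},\\
\|L_0(\chi U)\|_{\sigma+1}\le C\|P^1u\|_{\sigma+1}+C\|\Op(\theta(p_2/\eta))u\|_\sigma+C(\eta)\|u\|_{\sigma-1}.
\end{gather*}
As $h\to0$, the square of the middle norm tends to $\int\theta(p_2/\eta)^2|b|^2|\xi|^{2\sigma}dr$. By finite contact, $p_2$ has isolated zeros on the ray, so this integral tends to $0$ with $\eta$. Apply the hypothesis to $\chi U$, let $h\to0$, and then let $\eta\to0$. In view of \eqref{beam}, this gives \eqref{Hardy}. The constant depends only on norms of the operators of Lemma~\ref{lem-Dir} and on the ratio of $dr$ to $|\xi|\,ds$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

1) By \eqref{power} and Lemma~\ref{lem-flux}, $\cP(F)=0$ if and only if $U_0\in\cB_0^*$. In that case Lemma~\ref{lem-reg}, applied to $\chi U_0$, shows that $U_0$ has finite energy. Combined with \eqref{main} and part 1) of Lemma~\ref{lem-global}, it also gives \eqref{stab}. Conversely, a radiating solution of finite energy is outgoing. It therefore equals $U_0$, and $\cP(F)=0$.

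\medskip
2) Let $\Sigma_j\ne\emptyset$. We first find a ray on which $|\xi|$ is bounded below. Let $k$ be an escape function. If $k$ had no zero on $\Sigma_j$, then $\Sigma_j\cap\{|k|=1\}$ would be a nonempty closed surface transverse to $\sH_{q_j}$. The symplectic form would restrict to an exact area form on it, contradicting Stokes' theorem. So some ray has $k=0$ at $s=0$. Along it $|k|\ge c$ for $|s|\ge1$, and hence $|\xi|$ is bounded below.

Next we show that $\cP(F)>0$ for some $F\in\cY^1$. Suppose not. Let $U\in\cH_c^\infty$ with $L_0U\in\cH^\infty$, and let $F\in\cH^1$ be extended by zero outside $\Omega$. By 1),
\[
|\la F,U\ra|=|\la U_0,L_0U\ra|\le C\|F\|_1\|L_0U\|_0 .
\]
Thus $\|U\|_{-1}\le C\|L_0U\|_0$. This contradicts Lemma~\ref{lem-Hardy} with $\sigma=-1$ on the ray just found.

Fix such an $F$. The time reversal $\Theta(E,H)=(\bar E,-\bar H)$ commutes with $L_0$. So $Z=\Theta(\chi U_0)$ belongs to $\cZ$, and $\cF(Z)=-\cP(F)<0$. By Lemma~\ref{lem-flux}, $Z$ is not outgoing. Subtracting from $Z$ the outgoing solution with source $L_0Z$, we obtain a nonzero radiating solution $U'=(E',H')$ of $L_0U'=0$. If $E'$ vanished on $O$, so would $H'$. By part 3) of Lemma~\ref{lem-global}, we thus have $E'\not\equiv0$ on $O$.

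Now let $J\in[C_c^\infty(O)]^3$ have zero limiting power, and let $U$ be the corresponding solution of finite energy. By part 1) of Lemma~\ref{lem-flux}, applied with a larger cutoff on $\Theta U'$, we have $\la L_0(\chi U),\Theta U'\ra=0$. By Green's formula, $\la L_0((1-\chi)U),\Theta U'\ra$ is a multiple of
\[
\int_{\partial B_{R_1}}(E\times H'-E'\times H)\cdot\frac x{|x|},
\]
which vanishes because both fields are radiating. Adding the two identities gives $\int_OJ\cdot E'=0$. This equation defines a closed hyperplane, and the proof is complete. \qed

\appendix
\section{Proof of Proposition~\ref{pro-opt}}

Admissibility is an open condition, and the constants in \eqref{main}, Lemma~\ref{lem-global}, and Lemma~\ref{lem-reg} are uniform for nearby media. So the proof of \eqref{stab} shows that an admissible medium is stable.

Conversely, consider a stable medium and a point $\rho\in\Sigma_j$. By an arbitrarily small perturbation we can keep $q_j(\rho)=0$ and make $dq_j(\rho)\ne0$. Then $q_j$ changes sign near $\rho$, and this persists under further small perturbations. By Theorem~\ref{thm2}, there are therefore admissible media converging to the given one, with points $\rho_n\to\rho$ in their sets $\Sigma_j$.

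A field in $\cH^\infty_c$, extended by zero, is radiating and has finite energy. By stability, the approximating media satisfy the hypothesis of Lemma~\ref{lem-Hardy} with $\sigma=0$ and a fixed $C_0$. Their rays through $\rho_n$ converge locally uniformly to the ray through $\rho$. Passing to the limit in \eqref{Hardy}, we obtain along this ray
\[
\int|b|^2|\xi(s)|\,ds\le C\int|b'|^2|\xi(s)|\,ds\qquad\text{for all }b\in C_c^\infty(\R).
\]
Hence $|\xi(s)|$ is unbounded, and the ray is not trapped. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. II}, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976), 1--38.

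\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel, and P. Ciarlet, Jr., \emph{T-coercivity for the Maxwell problem with sign-changing coefficients}, Comm. Partial Differential Equations 39 (2014), 1007--1031.

\bibitem{BCCl} A.-S. Bonnet-Ben Dhia, L. Chesnel, and X. Claeys, \emph{Radiation condition for a non-smooth interface between a dielectric and a metamaterial}, Math. Models Methods Appl. Sci. 23 (2013), 1629--1662.

\bibitem{BCR} A.-S. Bonnet-Ben Dhia, L. Chesnel, and M. Rihani, \emph{Maxwell's equations with hypersingularities at a negative index material conical tip}, arXiv:2305.01982.

\bibitem{CHJ} M. Cassier, C. Hazard, and P. Joly, \emph{Spectral theory for Maxwell's equations at the interface of a metamaterial. Part II: Limiting absorption, limiting amplitude principles and interface resonance}, arXiv:2110.06579.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Spectral theory of pseudodifferential operators of degree $0$ and an application to forced linear waves}, Anal. PDE 13 (2020), 1521--1537.

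\bibitem{CS} Y. Colin de Verdi\`ere and L. Saint-Raymond, \emph{Attractors for two-dimensional waves with homogeneous Hamiltonians of degree $0$}, Comm. Pure Appl. Math. 73 (2020), 421--462.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse acoustic and electromagnetic scattering theory}, 2nd ed., Springer, 1998.

\bibitem{CoS} M. Costabel and E. Stephan, \emph{A direct boundary integral equation method for transmission problems}, J. Math. Anal. Appl. 106 (1985), 367--413.

\bibitem{Da} A. A. Davydov, \emph{Structural stability of control systems on orientable surfaces}, Math. USSR-Sb. 72 (1992), 1--28.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Microlocal analysis of forced waves}, Pure Appl. Anal. 1 (2019), 359--384.

\bibitem{Gi} E. Giroux, \emph{Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

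\bibitem{Le} J. Lewowicz, \emph{Lyapunov functions and topological stability}, J. Differential Equations 38 (1980), 192--209.

\bibitem{Ng} H.-M. Nguyen, \emph{Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients}, J. Math. Pures Appl. 106 (2016), 342--374.

\bibitem{NS} H.-M. Nguyen and S. Sil, \emph{Limiting absorption principle and well-posedness for the time-harmonic Maxwell equations with anisotropic sign-changing coefficients}, arXiv:1909.10752.

\bibitem{NW} T. Nguyen and J.-N. Wang, \emph{Quantitative uniqueness estimate for the Maxwell system with Lipschitz anisotropic media}, Proc. Amer. Math. Soc. 140 (2012), 595--605.

\bibitem{NZ} I. Nikolaev and E. Zhuzhoma, \emph{Flows on 2-dimensional manifolds}, Lecture Notes in Math. 1705, Springer, 1999.

\bibitem{PM} J. Palis and W. de Melo, \emph{Geometric theory of dynamical systems}, Springer, 1982.

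\bibitem{Pe} M. M. Peixoto, \emph{Structural stability on two-dimensional manifolds}, Topology 1 (1962), 101--120.

\bibitem{Sc} A. J. Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. 85 (1963), 453--458.

\bibitem{Ta} M. E. Taylor, \emph{Partial differential equations II}, 2nd ed., Springer, 2011.

\bibitem{Ve} V. G. Veselago, \emph{The electrodynamics of substances with simultaneously negative values of $\eps$ and $\mu$}, Sov. Phys. Usp. 10 (1968), 509--514.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
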